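\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\prelie}{\operatorname{PreLie}}
\newcommand{\prelieh}{\operatorname{CycPreLie}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\lieh}{\operatorname{CycLie}}
\newcommand{\comm}{\operatorname{Comm}}
\newcommand{\ass}{\operatorname{Assoc}}
\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\zinb}{\operatorname{Zinb}}
\newcommand{\pois}{\operatorname{Pois}}
\newcommand{\nov}{\operatorname{Nov}}
\newcommand{\pre}{\operatorname{Pre}}
\newcommand{\post}{\operatorname{Post}}
\newcommand{\rb}{\operatorname{RB}}
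\newcommand{\freeop}{\operatorname{FreeOp}}
\newcommand{\indec}{\operatorname{Indec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sous}{\triangleleft}
\newcommand{\hada}{\odot}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Free structures inside split operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This article shows that the freeness of $\prelie$ as a $\lie$-module
  is one case of a general property of the splitting of operads. We
  extend Ostrowski's theorem on the algebraic independence of
  antiderivatives to all operads $P$ satisfying two elementary
  conditions on partial compositions. It follows that free pre-$P$,
  post-$P$ and Rota--Baxter $P$-algebras are free $P$-algebras. We then
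  determine exactly when a free sub-operad can serve as the module of
  generators, and deduce a factorisation into free operads of every
  iterated splitting of $\lie$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The purpose of this article is to find the reason for a freeness
phenomenon that has been met separately for several kinds of algebras.
With an operad $P$ one associates operads $\pre(P)$ and $\post(P)$, in
which every operation of $P$ is split into a sum of finer operations
\cite{vallette,bbgn,gubarev_kolesnikov}, and an operad
$\rb_\lambda(P)$, which describes $P$-algebras with a Rota--Baxter
operator of weight $\lambda$. For $P=\comm$, $\ass$ and $\lie$, the
operad $\pre(P)$ describes Zinbiel, dendriform and pre-Lie algebras.

In these three cases, the free split algebra is known to be free as a
$P$-algebra. This is due to Radford \cite{radford} for shuffle
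algebras, to Loday and Ronco \cite{loday_ronco} for dendriform
algebras, and to Foissy \cite{foissy} for pre-Lie algebras; see also
\cite{chapoton_free,bergeron_livernet,dotsenko_groebner}. For
$P=\comm$, there are similar results on quasi-shuffle algebras
\cite{hoffman} and on Rota--Baxter algebras \cite{guo_xie}. The proofs
rely on a Hopf algebra, a combinatorial model or a Gr\"obner basis that
is specific to the case at hand.

More is known for $P=\lie$. After Bergeron and Loday
\cite{bergeron_loday} had found a first free sub-operad in $\prelie$,
Chapoton \cite{chapoton_fine} embedded the cyclic Lie module $\lieh$ in
$\prelie$ and conjectured that this gives a factorisation
\begin{equation}
  \label{chapoton}
  \prelie\simeq\lie\circ\freeop(\lieh).
\end{equation}
Such a factorisation was obtained by Dotsenko
\cite{dotsenko_revisited}, by a filtration and a comparison of
dimensions, and extended by Laubie \cite{laubie} to several pre-Lie
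products with the same bracket.

Our first main result treats all these freeness statements at once. We
call an operad \textbf{normal} if its partial compositions are
injective and if the images of two disjoint partial compositions meet
only in the obvious way. The operads of commutative, associative, Lie,
pre-Lie, Zinbiel, Poisson and Novikov algebras are normal. We prove in
Theorem \ref{main} that, for every normal operad $P$,
\begin{equation*}
  \pre(P),\quad \post(P)\quad\text{and}\quad \rb_\lambda(P)
  \quad\text{are free left $P$-modules.}
\end{equation*}
The operad $P$ need not be binary, quadratic or Koszul. To our
knowledge, the statement is new already for Poisson, Novikov and
pre-Lie algebras. (A linear basis of free Rota--Baxter Poisson algebras
was found recently by Gubarev \cite{gubarev}.) It also gives the
dimensions of the split operads: if $h$ is the compositional inverse of
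the generating series of $P$, then those of $\pre(P)$ and $\post(P)$
have inverses $y\,h'(y)$ and $h(2y)-h(y)$.

The explanation comes from differential algebra. A free split algebra
is built by adjoining antiderivatives again and again. By a theorem of
Ostrowski \cite{ostrowski}, extended by Kolchin \cite{kolchin},
antiderivatives are algebraically independent as soon as they are
linearly independent over the constants modulo the base field. We prove
in section \ref{sec_ostrowski} a version of this theorem for algebras
over any normal operad.

Our second main result is about the finer statement \eqref{chapoton}.
Theorem \ref{fine} gives, for an arbitrary operad $P$, a necessary and
sufficient condition for the existence of a free sub-operad such that
\begin{equation*}
  \pre(P)\simeq P\circ\freeop(C).
\end{equation*}
The condition is linear and involves only $P$. It holds when the
derivative $P'$ is a free associative algebra, and $C$ is then the
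module of relations of the adjoint representation. For $P=\lie$, this
accounts for the presence of $\lieh$ in \eqref{chapoton}. We show that
the freeness of $P'$ survives splitting, so that for every $k$
\begin{equation*}
  \pre^k(\lie)\simeq\lie\circ\freeop(C_0)\circ\dots\circ\freeop(C_{k-1}).
\end{equation*}
The closest earlier work here is that of Zhang, Gao and Zhang
\cite{zgz}, who give Gr\"obner--Shirshov bases of these operads for
$k\leq 2$, in answer to a question of Madariaga.

\section{Conventions and partial derivatives}

We work over a field $\KK$ of characteristic zero, and refer to
\cite{loday_vallette} for operads. As in \cite{chapoton_fine}, the
symbols $\circ$, $\otimes$ and $\hada$ stand for the composition, the
tensor product and the Hadamard product of $\sym$-modules, $S_1$ is the
unit for $\circ$, and $M'(I)=M(I\sqcup\{*\})$ is the derivative of $M$.
The exponential generating series of $M$ is $f_M$.

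The letters $I,J,S$ denote finite sets and the letters $V,X,Y,Z$ denote
vector spaces. We put $M(V)=\bigoplus_n M(n)\otimes_{\sym_n}V^{\otimes n}$.
Throughout, $P$ is an operad with $P(0)=0$, $P(1)=\KK$ and
finite-dimensional components.

A \textbf{module} over a $P$-algebra $A$ is a space $M$ with a
$P$-algebra structure on $A\oplus M$, in which $A$ is a subalgebra, $M$
is an ideal, and operations with two arguments in $M$ vanish. The space
$P'(X)$ is an associative algebra, and modules over the free algebra
$P(X)$ are the same as left $P'(X)$-modules. We write $u\cdot m$ for
the action. Accordingly, $P'$ is an associative algebra for the product
$\otimes$ of $\sym$-modules. The part of $P(X\oplus Y)$ that is linear
in $Y$ is the free module $P'(X)\otimes Y$. The part of
$P(X\oplus Y_1\oplus Y_2)$ that is linear in $Y_1$ and in $Y_2$ is
$P''(X)\otimes Y_1\otimes Y_2$.

Sums over $x$ will run over a fixed basis of $X$. An element $f$ of
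$P(X\oplus Z)$ has \textbf{partial derivatives}
$\partial_xf\in P'(X\oplus Z)$, obtained by replacing one occurrence of
$x$ by $*$ in all possible ways. A derivation $\xi$ that kills $Z$ is
given by $\xi(f)=\sum_x\partial_xf\cdot\xi(x)$. It also acts on
$P'(X\oplus Z)$, and $\xi(u\cdot a)=\xi(u)\cdot a+u\cdot\xi(a)$. If $f$
has degree $k$ in $X$, one has Euler's formula
\begin{equation}
  \label{euler}
  \sum_x\partial_xf\cdot x=k f.
\end{equation}

If $X$ is graded by positive integers, every graded complement of the
decomposable elements generates $P(X)$ freely. Let $Q$ be a left
$P$-module with $Q(0)=0$, and let $\indec$ be its quotient by the
decomposable elements. If every $Q(V)$ is a free $P$-algebra on
homogeneous generators, then any equivariant section of $Q\to\indec$
gives an isomorphism $Q\simeq P\circ\indec$. The same remark applies to
free associative algebras and to free modules in $\sym$-modules.

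\section{Normal operads}

For a nonempty subset $I$ of $S$, let $S/I$ be obtained from $S$ by
contracting $I$ to a point. Composition at this point is a map
\begin{equation*}
  \gamma_I:P(S/I)\otimes P(I)\to P(S).
\end{equation*}
For disjoint nonempty subsets $I$ and $J$, there is also a map
\begin{equation*}
  \gamma_{I,J}:P(S/I/J)\otimes P(I)\otimes P(J)\to P(S).
\end{equation*}
We say that $P$ is \textbf{normal} if, for all such $S$, $I$ and $J$,
\begin{itemize}
\item[(N1)] the map $\gamma_I$ is injective,
\item[(N2)] one has $\im\gamma_I\cap\im\gamma_J=\im\gamma_{I,J}$.
\end{itemize}

Taking coinvariants under symmetric groups is exact, so these
conditions pass to free algebras. By (N1), substitution is an inclusion
\begin{equation}
  \label{n1}
  P'(X)\otimes P(Y)\subset P(X\oplus Y).
\end{equation}
By (N2), one has inside $P(X\oplus Y_1\oplus Y_2)$
\begin{multline}
  \label{n2}
  \bigl(P'(X\oplus Y_2)\otimes P(Y_1)\bigr)\cap
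  \bigl(P'(X\oplus Y_1)\otimes P(Y_2)\bigr)\\
  =P''(X)\otimes P(Y_1)\otimes P(Y_2),
\end{multline}
where the last space is embedded by using (N1) twice.

\begin{lemma}
  \label{retraction}
  Assume that every $\gamma_I$ has a linear left inverse $r_I$ that
  maps $\im\gamma_J$ into $\im\gamma_J\otimes P(I)$ for all $J$
  disjoint from $I$. Then $P$ is normal.
\end{lemma}
\begin{proof}
  Condition (N1) is clear. If $f\in\im\gamma_I\cap\im\gamma_J$, then
  $f=\gamma_I(r_If)$ belongs to
  $\gamma_I(\im\gamma_J\otimes P(I))=\im\gamma_{I,J}$.
\end{proof}

\begin{proposition}
  \label{examples}
  The operads $\comm$, $\ass$, $\zinb$, $\lie$, $\prelie$, $\pois$ and
  $\nov$ are normal. A Hadamard product of normal operads is normal.
\end{proposition}
\begin{proof}
  The case of $\comm$ is obvious. The last statement holds because
  injections and intersections are compatible with tensor products. In
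  the next five cases we apply Lemma \ref{retraction}, writing $*$ and
  $\#$ for the points to which $I$ and $J$ are contracted.

  For $\ass$, let $r_I$ send a word in which $I$ is an interval to the
  contracted word tensored with this interval, and let it kill the
  other words. The space $\im\gamma_J$ is spanned by the words in which
  $J$ is an interval, and contraction of $I$ keeps this property.

  For $\zinb$, use the same map. Here the composition of the words
  $w_1\#w_2$ and $wj$ is the sum of the words $w_3jw_2$, where $w_3$
  runs over the shuffles of $w_1$ and $w$. Exactly one term keeps the
  inserted word as an interval, so that $r_I\gamma_I=\id$. If $I$ is
  not an interval of $w_1\#w_2$, it is an interval in no term.
  Otherwise, the terms where it is still an interval correspond to the
  shuffles performed after contracting $I$.

  For $\lie$, choose $i\in I$. The elements
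  $\ad(s_1)\cdots\ad(s_m)(i)$, for all orderings of
  $S\setminus\{i\}$, form a basis of $\lie(S)$. If
  $I=\{s_{p+1},\dots,s_m,i\}$ for some $p$, let $r_I$ send this element
  to
  \begin{equation*}
    \ad(s_1)\cdots\ad(s_p)(*)\otimes\ad(s_{p+1})\cdots\ad(s_m)(i),
  \end{equation*}
  and otherwise to $0$. Composition at $\#$ replaces the letter $\#$ by
  a combination of words on $J$, hence commutes with $r_I$.

  For $\prelie$, use rooted trees \cite{chapoton_livernet}, with edges
  directed to the root. If $I$ spans a subtree of $T$ and all the edges
  entering this subtree end at its root, put $r_I(T)=T/I\otimes T|_I$.
  Otherwise put $r_I(T)=0$. Exactly one term of a composition at $*$
  meets the condition. The condition only involves the edges that end
  in $I$, so it is not affected by composition at $\#$, and this
  composition commutes with the contraction of $I$.

  For $\pois$, recall that tensor products of Poisson algebras come
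  from a morphism of operads $f\mapsto\sum f_{(1)}\otimes f_{(2)}$ from
  $\pois$ to $\pois\hada\pois$. Write $f|_I$ for the result of
  substituting the unit $1$ for all variables outside $I$. For
  $|I|\leq1$, this is the counit. Choose $i\in I$, identify it with $*$
  and put
  \begin{equation*}
    r_I(f)=\sum f_{(1)}|_{(S\setminus I)\cup\{i\}}\otimes f_{(2)}|_I.
  \end{equation*}
  The counit axiom shows that $r_I\gamma_I=\id$ and that $r_I$ commutes
  with composition at $\#$.

  Finally, $\nov(S)$ is the space of homogeneous polynomials of degree
  $|S|-1$ in variables $u_s$ for $s\in S$
  \cite{dzhumadildaev_lofwall}. One obtains $\gamma_I(f\otimes g)$ by
  substituting $u_I=\sum_{i\in I}u_i$ for $u_*$ in $f$ and multiplying
  by $g$. The sum $H_I=\sum_{a\geq0}u_I^a\nov(I)$ is direct, for degree
  reasons. Hence $\gamma_I$ is an isomorphism onto the part of degree
  $|S|-1$ of $\KK[u_s,\,s\notin I]\otimes H_I$. In the same way,
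  $\im\gamma_{I,J}$ is the part of degree $|S|-1$ of
  $\KK[u_s,\,s\notin I\cup J]\otimes H_I\otimes H_J$. This gives (N2).
\end{proof}

\section{Independence of antiderivatives}

\label{sec_ostrowski}

Let $V$ be a vector space, placed in weight $1$. Let $X$ be a space
graded by positive weights, which is the union of graded subspaces
$0=X_0\subset X_1\subset X_2\subset\cdots$. A derivation $D$ of
$P(X\oplus V)$ is called \textbf{triangular} if it preserves the
weight, kills $V$ and maps every $X_n$ into $P(X_{n-1}\oplus V)$.

\begin{theorem}
  \label{ostrowski}
  Let $P$ be a normal operad and let $D$ be a triangular derivation.
  Assume that
  \begin{equation}
    \label{nonexact}
    D(x)\notin D\bigl(P(X_{n-1})\bigr)\quad\text{for all $n\geq1$ and all }
    x\in X_n\setminus X_{n-1}.
  \end{equation}
  Then $D$ is injective on $P(X)$. More generally, if $D$ is extended
  by zero on a space $Z$ of new variables, its kernel in $P(X\oplus Z)$
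  is $P(Z)$.
\end{theorem}

The proof takes three lemmas. We regard $D$ as a family of vector
fields with parameters in $V$, and show that their brackets point in
every direction at the origin. This strategy is modelled on the
classical integrability theorems of Frobenius and Nagano \cite{nagano}.

By triangularity, every finite subset of $X$ lies in a
finite-dimensional graded subspace $\widetilde X$ such that
$D(\widetilde X)\subset P(\widetilde X\oplus V)$. The hypotheses hold
for the subspaces $\widetilde X\cap X_n$. We may therefore assume that
$X$ is finite-dimensional.

Let $Y$ be the direct sum of copies $V^{(j)}$ of $V$, for $j\geq1$. Let
$D_j$ be the derivation of $P(X\oplus Y)$ that kills $Y$ and acts on
$X$ as $D$ does, with $V^{(j)}$ in place of $V$. Let $\g$ be the Lie
algebra generated by the $D_j$. Every $\xi\in\g$ preserves the weight,
kills $Y$ and maps $X_n$ into $P(X_{n-1}\oplus Y)$.

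Using only the odd indices $j$, one gets a subspace $Y_1$ and a Lie
subalgebra $\g_1$. The even indices give $Y_2$ and $\g_2$. Renumbering
the copies of $V$ identifies each of these two pairs with $(Y,\g)$.

In this section, \textbf{degree} means degree in $X$. For $\xi\in\g$,
let $\bar\xi$ be the derivation that kills $Y$ and sends $x\in X$ to
the component of $\xi(x)$ in $P(Y)$. Then $\bar\xi$ lowers the degree
by one, and $\xi-\bar\xi$ does not lower it. We say that $X_n$ is
\textbf{transitive} if no nonzero element of $X_n$ is killed by all the
$\bar\xi$. Equivalently, the linear forms $\phi\circ\bar\xi$, for
$\xi\in\g$ and $\phi\in P(Y)^*$, span the dual of $X_n$.

\begin{lemma}
  \label{kernel}
  If $X_n$ is transitive, the kernel of $D$ in $P(X_n\oplus Z)$ is
  $P(Z)$.
\end{lemma}
\begin{proof}
  Let $f\neq0$ be in this kernel, with no component of degree $0$, and
  let $f_k$ be its nonzero component of lowest degree. All the $D_j$
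  kill $f$, hence so does every $\xi\in\g$. The component of degree
  $k-1$ of $\xi(f)$ is $\bar\xi(f_k)$. By \eqref{n1}, it follows that
  \begin{equation*}
    \sum_x\partial_xf_k\otimes\bar\xi(x)=0
    \quad\text{in}\quad P'(X_n\oplus Z)\otimes P(Y).
  \end{equation*}
  By transitivity, every $\partial_xf_k$ vanishes. Then $f_k=0$ by
  \eqref{euler}, which is absurd.
\end{proof}

The next lemma is the only place where (N2) is needed.

\begin{lemma}
  \label{poincare}
  Assume that $X_{n-1}$ is transitive. Let $k\geq2$ and let
  $e\in X_n+P(X_{n-1})$ be such that $\xi(e)$ vanishes in degrees less
  than $k-1$ for all $\xi\in\g$. Then there exists $g\in P(X_{n-1})$
  such that $\xi(e-g)$ vanishes in degrees less than $k$ for all
  $\xi\in\g$.
\end{lemma}
\begin{proof}
  Put $E=X_{n-1}$, and let $x$ run over a basis of $E$. Every $\xi(e)$
  lies in $P(E\oplus Y)$. Call $\beta(\xi)$ its component of degree
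  $k-1$. It is enough to find $g\in P(E)$ of degree $k$ such that
  $\beta(\xi)=\bar\xi(g)$ for all $\xi$.

  Let $\xi\in\g_1$ and $\eta\in\g_2$. Then
  $\beta(\xi)\in P(E\oplus Y_1)$ and $\beta(\eta)\in P(E\oplus Y_2)$.
  The component of degree $k-2$ of $[\xi,\eta](e)$ is zero, which means
  that
  \begin{equation}
    \label{closed}
    \bar\xi(\beta(\eta))=\bar\eta(\beta(\xi)).
  \end{equation}
  By transitivity, one can write the dual basis of $E$ as finite sums
  \begin{equation}
    \label{dual}
    x^*=\sum_m\phi_{x,m}\circ\bar\xi_{x,m},
    \qquad \xi_{x,m}\in\g_1,\quad\phi_{x,m}\in P(Y_1)^*.
  \end{equation}

  \textsc{First Step.}

  The left side of \eqref{closed} is the element
  \begin{equation}
    \label{tensor}
    \sum_x\partial_x\beta(\eta)\otimes\bar\xi(x)
    \quad\text{of}\quad P'(E\oplus Y_2)\otimes P(Y_1).
  \end{equation}
  The right side belongs to $P'(E\oplus Y_1)\otimes P(Y_2)$ for the
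  same reason. By \eqref{n2}, both sides lie in
  $P''(E)\otimes P(Y_1)\otimes P(Y_2)$. Take $\xi=\xi_{x,m}$ in
  \eqref{tensor}, apply $\phi_{x,m}$ to the factor $P(Y_1)$ and sum
  over $m$. This shows that $\partial_x\beta(\eta)$ lies in the
  subspace $P''(E)\otimes P(Y_2)$ of $P'(E\oplus Y_2)$. As $k-1\neq0$,
  Euler's formula gives $\beta(\eta)\in P'(E)\otimes P(Y_2)$. By
  symmetry, $\beta(\xi)\in P'(E)\otimes P(Y_1)$.

  \textsc{Second Step.}

  We can now define elements of degree $k-1$ in $P'(E)$ by
  \begin{equation}
    \label{alpha}
    \alpha_x=\sum_m(\id\otimes\phi_{x,m})\,\beta(\xi_{x,m}).
  \end{equation}
  On $P'(E)\otimes P(Y_1)$, the derivation $\bar\eta$ acts on the first
  factor only. So the operation of the first step, applied to both
  sides of \eqref{closed}, yields
  $\partial_x\beta(\eta)=\bar\eta(\alpha_x)$. Put
  $G=\sum_x\alpha_x\cdot x$. By Euler's formula,
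  \begin{equation}
    \label{almost}
    (k-1)\,\beta(\eta)=\sum_x\bar\eta(\alpha_x)\cdot x
    =\bar\eta(G)-\sum_x\alpha_x\cdot\bar\eta(x).
  \end{equation}

  \textsc{Third Step.}

  Neither $G$ nor the $\alpha_x$ involve $Y$. By renumbering the copies
  of $V$, formula \eqref{almost} therefore holds for every $\eta\in\g$.
  It reads $\beta(\eta)=\sum_xa_x\otimes\bar\eta(x)$, where
  $a_x=(\partial_xG-\alpha_x)/(k-1)$. Inserting this in \eqref{alpha}
  and using \eqref{dual}, one finds $\alpha_x=a_x$. The last sum in
  \eqref{almost} is thus equal to $\beta(\eta)$, and $g=G/k$ has the
  required property.
\end{proof}

\begin{lemma}
  \label{transitive}
  Every $X_n$ is transitive.
\end{lemma}
\begin{proof}
  This is clear for $n=0$. Suppose that $X_{n-1}$ is transitive and
  that $X_n$ is not. The common kernel of the $\bar\xi$ in $X_n$ is
  graded, so it contains an element $x\neq0$ of some weight $w$, and
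  $x\notin X_{n-1}$.

  Apply Lemma \ref{poincare} to $e=x$ with $k=2$, then to $x-g$ with
  $k=3$, and so on. Since $\g$ preserves the weight, one can replace
  each correction by its component of weight $w$. One arrives at
  $g\in P(X_{n-1})$ of weight $w$ such that $D_1(x-g)$ vanishes in all
  degrees up to $w$. An element of weight $w$ has no component of
  higher degree. Hence $D(x)=D(g)$, contrary to \eqref{nonexact}.
\end{proof}

Theorem \ref{ostrowski} follows from Lemmas \ref{kernel} and
\ref{transitive}.

\begin{remark}
  Condition (N1) is necessary for Theorem \ref{ostrowski}. If it fails,
  there is a relation $\sum u_i\cdot c_i=0$ with nonzero
  $u_i\in P'(Z)$ and independent homogeneous $c_i\in P(V)$. Setting
  $D(x_i)=c_i$, one gets $D(\sum u_i\cdot x_i)=0$. Nor can (N2) be
  dropped. The sub-operad of $\comm$ obtained by removing arity $2$
  satisfies (N1), and the derivation $D(x)=v^3$, $D(y)=2xv^3$ satisfies
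  \eqref{nonexact} but kills $(y-x^2)^3$.
\end{remark}

\section{Split algebras and Rota--Baxter algebras}

A \textbf{pre-$P$ algebra} is a $P$-algebra $A$ together with an
$A$-module $M$ and a bijective derivation $d:A\to M$. A
\textbf{post-$P$ algebra} is a $P$-algebra $A\oplus M$, in which $A$ is
a subalgebra and $M$ an ideal, together with a linear bijection
$d:A\to M$ such that $a\mapsto a+da$ is a morphism of $P$-algebras.

These are algebraic structures on the space $A$. For $\mu\in P(n)$ and
a nonempty subset $J$ of $\{1,\dots,n\}$, put
\begin{equation*}
  \mu_J(a_1,\dots,a_n)=d^{-1}\mu(b_1,\dots,b_n),
\end{equation*}
where $b_j=da_j$ for $j\in J$ and $b_j=a_j$ otherwise. The axioms are
multilinear identities between these operations, and
$\mu=\sum_J\mu_J$. In a pre-$P$ algebra, only the operations
$\mu_j=\mu_{\{j\}}$ can be nonzero. One obtains operads $\pre(P)$ and
$\post(P)$ receiving a morphism from $P$. For a binary quadratic
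operad, they are the Manin black products of $P$ with the operads of
pre-Lie and post-Lie algebras \cite{bbgn}. For example, in
$\pre(\lie)=\prelie$ one has $a\sous b=d^{-1}[da,b]$ and
$[a,b]=a\sous b-b\sous a$.

A \textbf{Rota--Baxter operator} of weight $\lambda$ on a $P$-algebra
is a linear endomorphism $R$ such that, for every $\mu\in P(n)$,
\begin{equation}
  \label{baxter}
  \mu(Ra_1,\dots,Ra_n)=\sum_{J\neq\emptyset}\lambda^{|J|-1}
  R\,\mu(b_1,\dots,b_n),
\end{equation}
where now $b_j=a_j$ for $j\in J$ and $b_j=Ra_j$ otherwise. This defines
the operad $\rb_\lambda(P)$. After rescaling $R$, one can assume that
$\lambda$ is $0$ or $1$.

We will handle the four cases together. Fix $V$. For every space $X$,
define a subspace $M(X)$ of $P(X\oplus V)$, and extend any linear map
$\omega:X\to M(X)$ to a map $\delta:P(X)\to M(X)$, as in the following
table.
\begin{center}
  \begin{tabular}{l|l|l}
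    case & $M(X)$ & $\delta$\\ \hline
    $\pre$ & $P'(X)\otimes V$ & a derivation\\
    $\rb_0$ & $P(X\oplus V)$ & a derivation\\
    $\post$ & the ideal generated by $V$ & $\sigma-\id$\\
    $\rb_1$ & $P(X\oplus V)$ & $\sigma-\id$
  \end{tabular}
\end{center}
Here $\sigma$ is the endomorphism of the algebra $P(X\oplus V)$ that
fixes $V$ and sends $x\in X$ to $x+\omega(x)$.

\begin{proposition}
  \label{recognition}
  Let $P$ be any operad. Assume that $X$ is the union of subspaces
  $0=X_0\subset X_1\subset\cdots$ with $\omega(X_n)\subset M(X_{n-1})$,
  and that $\delta$ is bijective. In the cases $\pre$ and $\post$, the
  triple $(P(X),M(X),\delta)$ is the free split algebra on
  $\delta^{-1}(V)$. In the other two cases, $P(X\oplus V)$ with the
  operator $\delta^{-1}$ is the free Rota--Baxter algebra on $V$.
\end{proposition}
\begin{proof}
  The axioms hold by the definition of $\delta$, and we only have to
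  check the universal property.

  Let $(A,M,d)$ be a split algebra. A morphism to it is a morphism of
  $P$-algebras $\varphi:P(X)\oplus M(X)\to A\oplus M$ that respects the
  decompositions and satisfies $\varphi\delta=d\varphi$. Without the
  last condition, $\varphi$ amounts to arbitrary linear maps $X\to A$
  and $V\to M$. The last condition is an equality between two
  derivations, or between two morphisms, so it can be tested on $X$.
  There it reads $\varphi(x)=d^{-1}\varphi(\omega(x))$. By induction on
  $n$, this has a unique solution for any given map $V\to M$.

  Let $(A,R)$ be a Rota--Baxter algebra. A morphism of $P$-algebras
  $\varphi:P(X\oplus V)\to A$ commutes with the operators if and only
  if $\varphi(g)=R\varphi(\delta g)$ for all $g\in P(X)$. By
  \eqref{baxter}, the elements $g$ with this property form a
  subalgebra. The condition thus reduces to
  $\varphi(x)=R\varphi(\omega(x))$, which again has a unique solution
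  for any given map $V\to A$.
\end{proof}

\section{Split operads are free as $P$-modules}

\begin{theorem}
  \label{main}
  Let $P$ be a normal operad. Free pre-$P$ algebras, free post-$P$
  algebras and free Rota--Baxter $P$-algebras of any weight are free as
  $P$-algebras. The operads $\pre(P)$, $\post(P)$ and $\rb_\lambda(P)$
  are free left $P$-modules.
\end{theorem}
\begin{proof}
  Start with $X_0=0$. Once $X_n$ and $\omega:X_n\to M(X_n)$ are
  defined, choose a graded complement of $\delta(P(X_n))$ in $M(X_n)$.
  Let $X_{n+1}$ be the direct sum of $X_n$ and a copy of this
  complement, on which $\omega$ is the inclusion into $M(X_n)$. Let $X$
  be the union of the $X_n$. By construction, $\delta$ preserves the
  weight, is surjective, and satisfies
  \begin{equation}
    \label{nonexact2}
    \delta(x-g)\neq0\quad\text{for}\quad
    x\in X_n\setminus X_{n-1},\quad g\in P(X_{n-1}).
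  \end{equation}
  By Proposition \ref{recognition}, it remains to prove that $\delta$
  is injective.

  In the cases $\pre$ and $\rb_0$, the map $\delta$ is the restriction
  of a triangular derivation, and Theorem \ref{ostrowski} applies.

  In the cases $\post$ and $\rb_1$, consider the elements of
  $P(X\oplus V)$ that are killed by a power of $\sigma-\id$. They form
  a subalgebra, because a tensor product of unipotent operators is
  unipotent. This subalgebra contains $V$ and, by induction, every
  $X_n$. Hence $D=\log\sigma$ is a well-defined derivation of
  $P(X\oplus V)$. It is the product of $\sigma-\id$ by an invertible
  power series in $\sigma-\id$. So $D$ has the same kernel as
  $\sigma-\id$, and it is triangular because $\sigma$ preserves every
  $P(X_{n-1}\oplus V)$. Now \eqref{nonexact2} gives \eqref{nonexact}.
  By Theorem \ref{ostrowski}, $D$ is injective on $P(X)$, and so is
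  $\delta$.
\end{proof}

The proof also determines the generators, by a recursion on the arity.

\begin{corollary}
  \label{series}
  Let $P$ be normal and let $h$ be the compositional inverse of $f_P$.
  The $\sym$-module $\indec$ of generators of $\pre(P)$ satisfies
  \begin{equation}
    \label{fixed_pre}
    P\circ\indec\simeq(P'\circ\indec)\otimes S_1,
  \end{equation}
  and the compositional inverse of $f_{\pre(P)}$ is $y\,h'(y)$. The
  $\sym$-module $\indec$ of generators of $\post(P)$ satisfies
  \begin{equation}
    (P\circ\indec)\oplus(P\circ\indec)\simeq P\circ(\indec\oplus S_1),
  \end{equation}
  and the compositional inverse of $f_{\post(P)}$ is $h(2y)-h(y)$.
\end{corollary}
\begin{proof}
  Let $(A,M,d)$ be the free split algebra on $V$. In the first case,
  $M$ is the free $A$-module on $V$. In the second case, $A\oplus M$ is
  the coproduct of $A$ and $P(V)$. These descriptions and the bijection
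  $d$ are natural in $V$, which gives the isomorphisms. If $y(t)$ is
  the generating series of the split operad, that of $\indec$ is
  $h(y)$. The isomorphisms become $y=t\,f_P'(h(y))=t/h'(y)$ and
  $2y=f_P(h(y)+t)$.
\end{proof}

For example, the operad of pre-Poisson algebras has dimensions
$1,4,30,336,\dots$, in agreement with \cite{dotsenko_tamaroff}. The
operad of pre-Novikov algebras has dimensions $1,4,30,320,4430,\dots$

\begin{remark}
  Theorem \ref{main} is false for general operads. Let $P$ be generated
  by a binary product whose iterates all vanish. The free pre-$P$
  algebra has indecomposable elements of weight $2$. The product of two
  of them is killed by $d$, hence is zero.
\end{remark}

\section{Free sub-operads of generators}

From now on, $P$ is not assumed to be normal. Let us first record a
converse to Proposition \ref{recognition}.

\begin{lemma}
  \label{free_module}
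  Let $(A,M,d)$ be the free pre-$P$ algebra on a finite-dimensional
  space $V$. If $A=P(X)$ for a graded subspace $X$, then the natural
  map $\pi:P'(X)\otimes V\to M$ is bijective.
\end{lemma}
\begin{proof}
  By induction on the weight, a positively graded pre-$P$ algebra is
  generated by its part $V$ of weight $1$ if and only if its module is
  generated by $dV$. In particular $\pi$ is onto. Lift $d|_X$ to a
  graded map $\omega:X\to P'(X)\otimes V$. Then $\pi\delta=d$, so
  $\delta$ is injective and its image is a complement of $\ker\pi$.

  Suppose that $\ker\pi\neq0$, and let $w$ be its lowest weight. Adjoin
  to $X$ a copy of the part of weight $w$ of $\ker\pi$, on which
  $\omega$ is the inclusion, and divide out all weights greater than
  $w$. Then $\delta$ becomes bijective. This is a pre-$P$ algebra
  generated by $V$ and larger than $A$ in weight $w$, which is
  impossible.
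\end{proof}

Hence \eqref{fixed_pre} and the formula for $f_{\pre(P)}$ hold whenever
$\pre(P)$ is a free left $P$-module.

Let $\partial:P\to P'\otimes S_1$ be the universal derivation, given on
free algebras by $\partial f=\sum_x\partial_xf\otimes x$. An element
$c$ of $(P'\otimes S_1)(I)$ is a family $(\mu^{i})_{i\in I}$ of
elements of $P(I)$. It defines an element $\hat c=\sum_i(\mu^i)_i$ of
$\pre(P)(I)$. In other words,
\begin{equation}
  \label{hat}
  d\,\hat c(a_1,\dots,a_n)=\sum_i\mu^i(a_1,\dots,da_i,\dots,a_n).
\end{equation}

\begin{theorem}
  \label{fine}
  The following conditions on an operad $P$ are equivalent.
  \begin{itemize}
  \item[(a)] There is a sub-$\sym$-module $C$ of $\pre(P)$ such that
    the natural map $P\circ\freeop(C)\to\pre(P)$ is an isomorphism.
  \item[(b)] There is a sub-$\sym$-module $C$ of $P'\otimes S_1$ such
    that the map
    \begin{equation}
      \label{criterion}
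      P\oplus(P'\otimes C)\to P'\otimes S_1,\qquad
      (f,u\otimes c)\mapsto\partial f+u\cdot c
    \end{equation}
    is an isomorphism.
  \end{itemize}
  If $C$ satisfies (b), then $c\mapsto\hat c$ is injective on $C$ and
  its image satisfies (a).
\end{theorem}
\begin{proof}
  Under either condition, $C$ lives in arities at least $2$. Let $V$ be
  finite-dimensional, and put
  \begin{equation*}
    X=\freeop(C)(V)=V\oplus C(X),\qquad U=P'(X).
  \end{equation*}
  Let $X_n$ be the part of $X$ of weight at most $n$.

  \textsc{From (b) to (a).}

  There are two maps from $C(X)$ to $U\otimes X$. The map $\iota$ comes
  from the inclusion of $C$ in $P'\otimes S_1$. The map $\kappa$ sends
  $c$ to $1\otimes c$, where $c$ is seen as one element of $X$. Let $N$
  be the $U$-submodule generated by the image of $\iota-\kappa$.

  Define a $U$-linear map $\Omega:U\otimes X\to U\otimes V$ by
  $\Omega(1\otimes v)=1\otimes v$ and $\Omega\kappa=\Omega\iota$. This
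  is a definition by induction on the weight, because the elements of
  $X$ occurring in $\iota(c)$ have smaller weight than $c$. The same
  induction shows that $U\otimes X=U\otimes V+N$. As $\Omega$ kills $N$
  and fixes $U\otimes V$, it induces an isomorphism
  \begin{equation}
    \label{quotient}
    (U\otimes X)/N\simeq U\otimes V.
  \end{equation}

  Consider now the map
  \begin{equation*}
    P(X)\oplus(U\otimes C(X))\to U\otimes X,\qquad
    (f,u\otimes c)\mapsto\partial f+u\cdot\iota(c)-u\cdot\kappa(c).
  \end{equation*}
  Both sides are values at $X$ of $\sym$-modules, and are thereby
  graded by the degree in $X$. Without its last term, the map is
  \eqref{criterion}, a graded isomorphism. The last term strictly
  lowers the degree. So the map is bijective, and $\partial$ induces an
  isomorphism from $P(X)$ to $(U\otimes X)/N$.

  By \eqref{quotient}, the derivation $\delta=\Omega\partial$ is a
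  bijection from $P(X)$ to $U\otimes V$. It preserves the weight, hence
  maps $X_n$ into $P'(X_{n-1})\otimes V$. By Proposition
  \ref{recognition}, $P(X)$ is the free pre-$P$ algebra on $V$.

  Finally, let $c\in C(n)$ and $x_1,\dots,x_n\in X$, and let
  $x=c(x_1,\dots,x_n)\in C(X)$. By \eqref{hat},
  \begin{equation*}
    \delta\,\hat c(x_1,\dots,x_n)=\Omega\iota(x)=\Omega\kappa(x)=\delta(x).
  \end{equation*}
  So $\hat c$ acts on $X$ as the generator $c$ of the free operad does.
  The map $P(\freeop(C)(V))\to\pre(P)(V)$ induced by $c\mapsto\hat c$
  is therefore the identity of $P(X)$.

  \textsc{From (a) to (b).}

  By Lemma \ref{free_module}, $d$ is a bijection from $P(X)$ to
  $U\otimes V$. The projection $X\to V$ induces a map
  $p:U\otimes V\to P'(V)\otimes V$. The restriction of $pd$ to $C(V)$
  is natural in $V$, and defines a morphism $\iota:C\to P'\otimes S_1$.

  The map $pd$ is onto. By the Leibniz rule, its image is
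  $\partial P(V)+P'(V)\cdot pd(C(X))$. Let $x=c(x_1,\dots,x_n)$ with
  $c\in C(n)$ and homogeneous $x_i\in X$. Expanding $dc$ on free
  generators and substituting the $x_i$, one gets
  $dx=\sum_iu_i\cdot dx_i$ with $u_i\in U$, where every $x_j$ with
  $j\neq i$ occurs inside one of the arguments of $u_i$. If some $x_j$
  has weight at least $2$, the terms with $i\neq j$ are killed by $p$,
  and $pd(x)\in P'(V)\cdot pd(x_j)$. By induction on the weight,
  $pd(C(X))$ is contained in $P'(V)\cdot\iota(C(V))$.

  The map $(f,u\otimes c)\mapsto\partial f+u\cdot\iota(c)$ is thus
  onto. Let $s(t)$ be the generating series of $\freeop(C)$. One has
  $t=s-f_C(s)$, and $f_P(s)=t\,f_P'(s)$ by \eqref{fixed_pre}. Hence
  $f_P(s)+f_P'(s)f_C(s)=s\,f_P'(s)$. The source and the target have the
  same dimensions, so the map is bijective and $\iota(C)$ satisfies
  (b).
\end{proof}

There is a natural way to satisfy (b). The adjoint action is a
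surjective morphism of $P'$-modules
\begin{equation*}
  m:P'\otimes S_1\to P,\qquad u\otimes x\mapsto u\cdot x.
\end{equation*}

\begin{corollary}
  \label{adjoint}
  If $\ker m$ is a free $P'$-module on $C$, then
  $\pre(P)\simeq P\circ\freeop(C)$. This is the case if $P'$ is a free
  associative algebra on an $\sym$-module $W$, and $C$ is then
  isomorphic to the kernel of the action $W\otimes P\to P$.
\end{corollary}
\begin{proof}
  By \eqref{euler}, $m\partial$ is multiplication by the arity. So
  $\partial$ is injective, $\ker m$ is a complement of its image, and
  (b) holds. Over a free associative algebra, submodules of free
  modules are free. Moreover, $\ker m$ lies in
  $W\otimes P'\otimes S_1$, and $\id\otimes m$ identifies
  $\ker m/(W\otimes\ker m)$ with the kernel of $W\otimes P\to P$.
\end{proof}

By a theorem of Umirbaev \cite{umirbaev}, $P'$ is free whenever all
subalgebras of free $P$-algebras are free. Many such operads are given
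in \cite{dotsenko_umirbaev}. The corollary also applies to $\ass$,
whose derivative is not free. Indeed, $\ker m$ is freely generated by
$x\,(\partial y)-(\partial x)\,y$, so the dendriform operad is the
composition of $\ass$ with the free operad on $x\succ y-x\prec y$.

Let us make the case of $\lie$ explicit. Here $W=S_1$. Every
$\ell\in\lieh(I)$ can be written uniquely as $(i,\ell_i)$ with
$\ell_i\in\lie(I\setminus\{i\})$, for each $i\in I$. Pairing with a new
variable and using invariance, one finds $\sum_i[i,\ell_i]=0$. By
comparing dimensions, one recovers the classical fact that
$\ell\mapsto\sum_ii\otimes\ell_i$ identifies $\lieh$ with the kernel of
$S_1\otimes\lie\to\lie$. So $\ker m$ is freely generated by the
elements $c=\sum_i\ad(i)\cdot\partial\ell_i$, for which
\begin{equation*}
  -\hat c=\sum_i\ell_i\sous i=\sum_ii\sous\ell_i.
\end{equation*}
The last sum is the image of $\ell$ under the embedding of
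\cite[\S\,8--9]{chapoton_fine}, because the coefficient of $i$ in the
element $\theta(\ell)$ defined there is $\langle i,\ell_i\rangle$. Thus
\eqref{chapoton}, in its original form, is the case $P=\lie$ of
Corollary \ref{adjoint}.

\section{Iterated splittings and questions}

The next statement allows one to apply Corollary \ref{adjoint}
repeatedly. For $P=\lie$, it is known from \cite{dotsenko_umirbaev}.

\begin{proposition}
  \label{stable}
  If $P'$ is a free associative algebra, then so is $\pre(P)'$.
\end{proposition}
\begin{proof}
  Let $W$ freely generate $P'$. By Corollary \ref{adjoint} and Lemma
  \ref{free_module}, the free pre-$P$ algebra on $V$ is
  $(A,M,d)=(P(X),P'(X)\otimes V,\delta)$. The modules over this pre-$P$
  algebra are the left modules over $\pre(P)'(V)$. Let us describe
  them.

  A module structure on a space $N$ is a square-zero extension
  $(A\oplus N_0,\,M\oplus N_1,\,d\oplus\id)$, where $N_0$ and $N_1$ are
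  copies of $N$. Apart from the derivation condition, this is a module
  $N_0\oplus N_1$ over the $P$-algebra $A\oplus M$, graded by the
  degree in $V$. As $A\oplus M$ is the truncation of $P(X\oplus V)$ to
  degrees $0$ and $1$, it is the same as a graded module over the free
  algebra $P'(X\oplus V)$ on $W(X\oplus V)$. It is thus given by three
  arbitrary linear maps
  \begin{equation*}
    \rho_0,\rho_1:W(X)\to\operatorname{End}(N),\qquad
    \tau:W'(X)\otimes V\to\operatorname{End}(N).
  \end{equation*}
  The first two extend multiplicatively to $P'(X)$. The third extends
  to the part of degree $1$ of $P'(X\oplus V)$ by
  $\tau(u_1wu_0)=\rho_1(u_1)\tau(w)\rho_0(u_0)$.

  The map $d\oplus\id$ is a derivation if and only if
  \begin{equation}
    \label{module_rule}
    \rho_0(u)=\rho_1(u)+\tau(\delta u)\quad\text{for all }u\in P'(X).
  \end{equation}
  By the Leibniz rule, the elements $u$ satisfying \eqref{module_rule}
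  form a subalgebra, so it is enough to take $u\in W(X)$. The right
  side involves $\rho_0$ only in weights smaller than that of $u$.
  Hence $\rho_1$ and $\tau$ can be chosen arbitrarily, and they
  determine $\rho_0$. This shows that $\pre(P)'(V)$ is the free
  associative algebra on the graded space
  $W(X)\oplus(W'(X)\otimes V)$.
\end{proof}

\begin{theorem}
  \label{tower}
  Assume that $P'$ is a free associative algebra, and let $h$ be the
  compositional inverse of $f_P$. There are sub-$\sym$-modules $C_j$ of
  $\pre^{j+1}(P)$, each generating a free sub-operad, such that for
  every $k\geq1$ composition gives an isomorphism
  \begin{equation}
    \pre^k(P)\simeq P\circ\freeop(C_0)\circ\dots\circ\freeop(C_{k-1}).
  \end{equation}
  The generating series of $\pre^k(P)$ is the compositional inverse of
  $(y\frac{d}{dy})^k\,h(y)$.
\end{theorem}
\begin{proof}
  Apply Corollary \ref{adjoint} and Proposition \ref{stable} in turn.
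  The series is given by \eqref{fixed_pre}, which holds at each stage
  by Lemma \ref{free_module}.
\end{proof}

For $P=\lie$, one has $h(y)=1-e^{-y}$. The operad $\pre^2(\lie)$ of
L-dendriform algebras has dimensions $1,4,39,616,\dots$, and
$\pre^3(\lie)$ has dimensions $1,8,165,5584,\dots$

In this tower $C_0\simeq\lieh$, and one can also identify $C_1$. The
$\sym$-module $\prelie'\otimes S_1$ is spanned by rooted trees with a
marked vertex. If this vertex is not the root, cut the first edge on
the path from the root to it. This gives
\begin{equation*}
  \prelie'\otimes S_1\simeq\prelie\oplus(\prelie'\otimes S_1\otimes\prelie).
\end{equation*}
Comparing characters with \eqref{criterion}, one finds
$C_1\simeq S_1\otimes\prelie$. This is the $\sym$-module of trees of
root-valence $1$, which is isomorphic to $\perm\hada\prelieh$ by
\cite[\S\,7]{chapoton_fine}. Therefore
\begin{equation}
  \pre^2(\lie)\simeq\lie\circ\freeop(\lieh)\circ\freeop(\perm\hada\prelieh).
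\end{equation}
The anticyclic structure of $\prelie$ thus enters the second splitting
as the cyclic structure of $\lie$ enters the first.

We end with two questions that are not settled here. The first is
whether $\pre(P)$ and $\post(P)$ are normal whenever $P$ is. By
Proposition \ref{examples}, this is true for $\pre(\comm)$ and
$\pre(\lie)$. A positive answer would allow one to iterate Theorem
\ref{main}. The second is to characterise the operads for which
$\pre(P)$ is a free $P$-module. Theorem \ref{main} only gives a
sufficient condition, and it says nothing about the permutative and
Leibniz operads, which do not satisfy (N1).

\end{document}
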